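\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sma}{\wedge}
\newcommand{\iso}{\cong}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pim}{\underline{\pi}_{*}}
\newcommand{\pR}{\underline{R}_{*}}
\newcommand{\pK}{\underline{K}_{*}}
\newcommand{\pL}{\underline{L}_{*}}
\newcommand{\pM}{\underline{M}_{*}}
\newcommand{\pN}{\underline{N}_{*}}
\newcommand{\mA}{\underline{A}}
\newcommand{\mB}{\underline{B}}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\rbx}{\mathbin{\square_{\pR}}}
\newcommand{\fun}[2]{\langle #1,#2\rangle}
\newcommand{\rfun}[2]{\langle #1,#2\rangle^{\pR}}
\newcommand{\MTor}{\underline{\mathrm{Tor}}}
\newcommand{\MExt}{\underline{\mathrm{Ext}}}
\newcommand{\cyc}{\mathsf{Z}}
\newcommand{\bdy}{\mathsf{B}}
\newcommand{\hits}{\rightsquigarrow}
\DeclareMathOperator{\Hom}{Hom}
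\DeclareMathOperator{\im}{im}

\newtheorem*{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@thm
\makeatother

\begin{document}

\title[Equivariant Spectral Sequences from One Resolution]
{Equivariant Hyper-Homology Spectral Sequences from a Single Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Lewis and Mandell on the
$\Z$-graded and $RO(G)$-graded Tor and Ext spectral sequences for
modules over an equivariant $S$-algebra. Only one variable is resolved,
and only by free modules. Naturality, the module structures, and the
Leibniz rule for the Yoneda pairing all follow from one lifting lemma.
\end{abstract}

\maketitle

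\section*{Introduction}

For modules over an $S$-algebra, a pair of spectral sequences in
EKMM~\cite[IV]{EKMM} relates the homotopy groups of derived smash
products and function spectra to algebraic Tor and Ext. Lewis and
Mandell~\cite{LM} proved the corresponding theorems for a finite group
$G$, with homotopy groups replaced by Mackey functors graded over $\Z$
or $RO(G)$. The equivariant universal coefficient and K\"unneth spectral
sequences are special cases. This paper gives a short proof of their
theorems, including the module structures and the composition pairing.
Everything beyond existence and convergence is deduced from the fact
that maps lift to resolutions.

Fix a finite group $G$, a $G$-equivariant $S$-algebra $R$ indexed on a
complete universe, and one of the two gradings. Write $\pM=\pim M$ for
the graded homotopy Mackey functor of $M$. Graded Mackey functors have a
box product $\bx$ and function objects $\fun{-}{-}$, and $\pR$ is a ring
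for this product. The relative constructions $\rbx$ and $\rfun{-}{-}$
have derived functors $\MTor^{\pR}_{s}$ and $\MExt_{\pR}^{s}$. For left
$R$-modules $L$ and $M$ and a right $R$-module $N$, put
\[
\MTor^{R}_{*}(N,M)=\pim(N\sma_{R}M),\qquad
\MExt_{R}^{-*}(L,M)=\pim F_{R}(L,M),
\]
where $\sma_{R}$ and $F_{R}$ are derived. There are canonical maps
\begin{equation}\label{canon}\tag{$*$}
\pN\rbx\pM\longrightarrow\MTor^{R}_{*}(N,M),\qquad
\MExt_{R}^{-*}(L,M)\longrightarrow\rfun{\pL}{\pM}.
\end{equation}
A \emph{weak bimodule} structure on $M$ is a unital and associative
action $M\sma R\to M$ in the derived category of left $R$-modules, and
symmetrically for $N$. If $R$ is commutative, every module has a
canonical such structure. The two main theorems of \cite{LM} read as
follows, in either grading.

\begin{theorem}[Hyper-Tor]
There is a strongly convergent spectral sequence of graded Mackey
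functors
\[
E^{2}_{s,\tau}=\MTor^{\pR}_{s,\tau}(\pN,\pM)
\quad\Longrightarrow\quad\MTor^{R}_{s+\tau}(N,M),
\]
functorial in $N$ and $M$, whose edge homomorphism is the first map in
\eqref{canon}. A weak bimodule structure on $M$ makes it a spectral
sequence of right $\pR$-modules, and one on $N$ makes it a spectral
sequence of left $\pR$-modules.
\end{theorem}

\begin{theorem}[Hyper-Ext]
There is a conditionally convergent spectral sequence of graded Mackey
functors
\[
E_{2}^{s,\tau}=\MExt_{\pR}^{s,\tau}(\pL,\pM)
\quad\Longrightarrow\quad\MExt_{R}^{s+\tau}(L,M),
\]
functorial in $L$ and $M$, whose edge homomorphism is the second map in
\eqref{canon}. A weak bimodule structure on $M$ makes it a spectral
sequence of right $\underline{R}^{*}$-modules, and one on $L$ makes it a
spectral sequence of left $\underline{R}^{*}$-modules.
\end{theorem}

We denote these spectral sequences by $E^{r}(N,M)$ and $E_{r}(L,M)$, for
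$r\geq2$. Their differentials have bidegrees $(-r,r-1)$ and $(r,1-r)$.
Convergence is meant in the sense of Boardman~\cite{Boardman}, after
evaluating at an orbit and confining $\tau$ to a coset of $\Z$. We also
prove the third theorem of \cite{LM}, which involves another left
$R$-module $K$.

\begin{theorem}[Yoneda Pairing]
The Yoneda product on $E_{2}$ induces pairings
\[
E_{r}(K,M)\bx E_{r}(L,K)\longrightarrow E_{r}(L,M)
\]
for which every $d_{r}$ is a derivation. Composition on $\MExt_{R}^{*}$
respects the filtrations, and the inclusions of the associated graded
objects in $E_{\infty}$ preserve products. For commutative $R$, the
pairings are $\underline{R}^{*}$-bilinear.
\end{theorem}

Our construction of the spectral sequences is the classical one. It goes
back to Adams~\cite{Adams} and is among those used in \cite{LM}, so we
obtain the same spectral sequences. Christensen~\cite{Christensen} and
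Meyer~\cite{Meyer} develop it in triangulated categories, and our
lifting lemma and proof of naturality are the standard ones from that
setting. Related spectral sequences appear in Dugger and
Isaksen~\cite[7.7]{DI} for motivic spectra, in
Dell'Ambrogio~\cite{DellAmbrogio} for Kasparov theory, and in Barwick,
Glasman, and Shah~\cite{BGS} for spectral Mackey functors.

The labor in the full theorems comes from the additional structure. A
weak bimodule structure need not pass to a resolution, and two
resolutions of source variables give no evident composition pairing.
Lewis and Mandell overcome both problems by resolving each variable in
turn. They realize injective modules by Brown representability, and they
compare each resulting pair of spectral sequences through a third one,
built from point-set homotopy limits or colimits of doubly indexed
diagrams. A more recent approach uses filtered modules, as
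Aitken~\cite[4.13]{Aitken} does non-equivariantly. Products then rest on
the monoidal theory of filtered objects and a general multiplicativity
theorem such as that of Antieau~\cite[\S8]{Antieau}.

Two observations let us dispense with all of this. First, each
\emph{element} of $\pR$ acts on a weak bimodule through a map of
$R$-modules, so linearity of the differentials is an instance of
naturality. (For general functoriality of this kind, compare
Miller~\cite[6.1]{Miller}.) Second, if $X_{0}\subset X_{1}\subset\cdots$
is the cell filtration underlying a resolution, then for fixed $r$ the
subquotients $X_{s+r}/X_{s}$ again form a tower with free layers. A
class $\eta$ and its differential $d_{r}\eta$ are encoded by a single
map out of one of these subquotients. Lifting that map produces chain
maps for both classes at once, together with an identity between them
that yields the Leibniz rule. The pairing theorem is an analogue of a
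theorem of Moss~\cite{Moss} on the Adams spectral sequence, and
subquotients of constant width are familiar as the ``cofiber of
$\tau^{r}$'' of filtered and synthetic homotopy
theory~\cite{Pstragowski}. We have not found this reduction of the
Leibniz rule to the ordinary lifting lemma in the literature.

\subsection*{Organization}
Section~\ref{secfree} shows that the maps \eqref{canon} are isomorphisms
on free modules. Section~\ref{secss} constructs the spectral sequences
and proves convergence. Section~\ref{secnat} contains the lifting lemma
and finishes the first two theorems, and Section~\ref{secyon} proves the
third. The appendix makes the coherent choice of spheres on which
$RO(G)$-graded products depend. From \cite{LM} we take only definitions.

\subsection*{Notation and conventions}
Let $\cS$ be the equivariant stable category and $\cD$ the derived
category of left $R$-modules, formed from $S$-modules, orthogonal
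spectra, or symmetric spectra. Brackets denote maps in $\cS$, and
$[-,-]_{R}$ denotes maps in $\cD$. We use the following foundational
facts \cite{EKMM,LMmod,LMS,Mandell,MM}.

The category $\cS$ is triangulated and closed symmetric monoidal. For
finite $G$-sets $U$, the suspension spectra $U_{+}$ are compact and
self-dual, and their integer suspensions detect isomorphisms. The
category $\cD$ is the homotopy category of a right proper stable model
category. It is tensored and enriched over $\cS$, with
$[T\sma L,M]_{R}\iso[T,F_{R}(L,M)]$. The forgetful functor, $T\sma-$, and
$N\sma_{R}-$ are exact and preserve wedges, while $F_{R}(-,M)$ is exact
and takes wedges to products. These functors have the usual unit and
associativity isomorphisms.

We put $\Sigma^{n}=S^{n}\sma-$. The distinguished triangles are those
isomorphic to mapping cone sequences
$A\xrightarrow{\phi}X\to X\cup_{\phi}CA\to\Sigma A$. The boundary map
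$\Sigma A\to\Sigma X$ of the cofibration $X\to X\cup_{\phi}CA$ is then
$-\Sigma\phi$.

\subsection*{Grading conventions}
Let $\Gamma$ be $\Z$ or $RO(G)$. Upper internal indices are the negatives
of lower ones; in particular $\underline{R}^{*}=\underline{R}_{-*}$. The
symmetry of the box product involves a bimultiplicative function
$\sigma$ from $\Gamma\times\Gamma$ to the units of the Burnside ring
$[S,S]$. On irreducible representations, $\sigma(\rho,\rho')=1$ for
$\rho\neq\rho'$, and $\sigma(\rho,\rho)$ is the class of the self-map of
$S^{\rho}$ induced by $v\mapsto-v$. Put
$\eps(\alpha)=\sigma(\alpha,1)=\pm1$, so that $\eps(n)=(-1)^{n}$ for
integers $n$, and write $\eps(x)=\eps(\alpha)$ if $x$ has total degree
$\alpha$. All Koszul signs, including those in Yoneda products, refer to
total degree. Thus a derivation satisfies
$d(xy)=(dx)y+\eps(x)\,x\,dy$, and linearity of a differential means this
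rule with $d=0$ on $\pR$.

\section{Graded Mackey Functors and Free $R$-Modules}\label{secfree}

This section collects the algebra that we need. It is convenient to
absorb the grading into the Burnside category.

Let $\cC$ have as objects the pairs $c=(\alpha,U)$, with
$\alpha\in\Gamma$ and $U$ a finite $G$-set. The group of maps
$(\alpha,U)\to(\beta,V)$ is $[U_{+},V_{+}]$ if $\alpha=\beta$ and zero
otherwise. A graded Mackey functor is an additive contravariant functor
from $\cC$ to abelian groups. Limits and colimits are formed objectwise,
so we may argue with elements. Let $\mB^{c}=\cC(-,c)$.

The product $(\alpha,U)(\beta,V)=(\alpha+\beta,U\times V)$, with the
evident symmetry multiplied by $\sigma(\alpha,\beta)$, makes $\cC$
symmetric monoidal. Each $c=(\alpha,U)$ has a dual
$c^{\vee}=(-\alpha,U)$, since $(\alpha,G/G)$ is invertible and $(0,U)$ is
self-dual. The box product is the associated Day convolution~\cite{Day}:
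a map $\mA\bx\mA'\to\mA''$ is a natural family of bilinear maps
$\mA(c)\times\mA'(c')\to\mA''(cc')$.

By Proposition~\ref{spheres}, the functor $c\mapsto
S^{c}=S^{\alpha}\sma U_{+}$ from $\cC$ to $\cS$ is strong symmetric
monoidal. By definition, $(\pim T)(c)=[S^{c},T]$. Smashing maps together
therefore makes $\pim$ lax symmetric monoidal. This gives the ring
$\pR$, its actions on $\pM$ and $\pN$, and the maps \eqref{canon}. It
also gives the maps in the next lemma, by way of the map
$\mB^{c}\to\pim S^{c}$ classifying the identity.

\begin{lem}\label{shift}
The functors $\mB^{c}\bx-$ and $\fun{\mB^{c}}{-}$ are exact, and for
every $T$ in $\cS$ the natural maps
\[
\mB^{c}\bx\pim T\longrightarrow\pim(S^{c}\sma T),\qquad
\pim F(S^{c},T)\longrightarrow\fun{\mB^{c}}{\pim T}
\]
are isomorphisms.
\end{lem}

\begin{proof}
The Yoneda lemma and duality give $\fun{\mB^{c}}{\mA}(c')\iso\mA(c'c)$
and
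\[
(\mB^{c}\bx\mA)(c')\iso\int^{c''}\cC(c',cc'')\otimes\mA(c'')
\iso\int^{c''}\cC(c^{\vee}c',c'')\otimes\mA(c'')\iso\mA(c^{\vee}c').
\]
Exactness follows. For $\mA=\pim T$, these formulas turn the two maps
into the adjunction isomorphisms
$[S^{c^{\vee}}\sma S^{c'},T]\iso[S^{c'},S^{c}\sma T]$ and
$[S^{c'},F(S^{c},T)]\iso[S^{c'}\sma S^{c},T]$.
\end{proof}

The $\pR$-modules form a Grothendieck abelian category. The modules
$\pR\bx\mB^{c}$ represent evaluation at $c$, so they are projective
generators. By the lemma, projective modules are flat. Likewise
$\rfun{\mA}{\mA'}(c)=\Hom_{\pR}(\mB^{c}\bx\mA,\mA')$ is exact in $\mA'$
for projective $\mA$ and exact in $\mA$ for injective $\mA'$. The usual
double complexes thus show that the algebraic $\MTor$ and $\MExt$ may be
computed in either variable.

Call an object of $\cD$ \emph{free} if it is isomorphic to a wedge of
modules $R\sma S^{c}$. Smashing with any $S^{c}$ preserves free modules.

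\begin{prop}\label{free}
If $P$ is free, then $\pim P$ is projective and the maps
\[
\pN\rbx\pim P\longrightarrow\pim(N\sma_{R}P),\qquad
\pim F_{R}(P,M)\longrightarrow\rfun{\pim P}{\pM}
\]
are isomorphisms. In particular,
$[P,M]_{R}\iso\Hom_{\pR}(\pim P,\pM)$.
\end{prop}

\begin{proof}
The $S^{c}$ are compact, so wedges in $P$ become sums on both sides of
the first map and products on both sides of the second. We may therefore
take $P=R\sma S^{c}$. Then $\pim P\iso\pR\bx\mB^{c}$ by
Lemma~\ref{shift}, and the two maps become those of that lemma for $T=N$
and $T=M$.
\end{proof}

We regard an element of $(\pim F_{R}(L,M))(c)=[S^{c}\sma L,M]_{R}$ as a
map from $L$ to $M$ of \emph{degree} $c$, abbreviating $(n,G/G)$ to $n$.
The composition pairing takes maps $x$ and $y$ of degrees $c$ and $c'$
to $xy=x\circ(S^{c}\sma y)$, of degree $cc'$. A map $L\to\Sigma M$ is
identified with the corresponding map from $L$ to $M$ of degree $-1$.

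\section{The Construction of the Spectral Sequences}\label{secss}

In this section we build each spectral sequence from a chosen resolution
and identify its second page, its edge homomorphism, and its target.

\begin{defn}
A \emph{free tower} $(L_{s},P_{s})$ is a sequence of distinguished
triangles
\[
P_{s}\xrightarrow{\ j\ }L_{s}\xrightarrow{\ i\ }L_{s+1}
\xrightarrow{\ k\ }\Sigma P_{s}\qquad(s\geq0)
\]
in $\cD$ with every $P_{s}$ free. It is a \emph{resolution} of $L_{0}$ if
every $\pim i$ is zero. We write $d=kj$ for the resulting map from
$P_{s+1}$ to $P_{s}$ of degree $-1$. For $s<0$ we put $L_{s}=L_{0}$,
$P_{s}=*$, and $i=1$.
\end{defn}

\begin{lem}\label{res}
Every $L$ has a resolution. For any resolution of $L$, the complex
\[
\cdots\xrightarrow{\ d\ }\pim\Sigma^{-2}P_{2}\xrightarrow{\ d\ }
\pim\Sigma^{-1}P_{1}\xrightarrow{\ d\ }\pim P_{0}\xrightarrow{\ j\ }\pL
\]
is a projective resolution, and the self-map $1-i$ of
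$\bigvee_{s\geq0}L_{s}$ is an isomorphism.
\end{lem}

\begin{proof}
Given $L_{s}$, let $P_{s}$ have one summand $R\sma S^{c}$ for each
$c=(\alpha,G/H)$ and each element of $(\pim L_{s})(c)$. The evident map
$j$ is onto on $\pim$; let $L_{s+1}$ be its cofiber. In any resolution,
the triangles give short exact sequences
\[
0\longrightarrow\pim\Sigma^{-1}L_{s+1}\longrightarrow\pim P_{s}
\longrightarrow\pim L_{s}\longrightarrow0,
\]
which splice to the stated complex. Finally, $1-i$ induces the identity
on $\pim$.
\end{proof}

For Tor, choose a resolution $(M_{s},P_{s})$ of $M$ and apply
$H=\pim(N\sma_{R}-)$. We get an exact couple with
$E^{1}_{s,\tau}=H_{s+\tau}(P_{s})$. Its pages are
$E^{r}_{s}=\cyc^{r}_{s}/\bdy^{r}_{s}$, where
\[
\cyc^{r}_{s}=j^{-1}\bigl(i^{r-1}H(M_{s-r+1})\bigr),\qquad
\bdy^{r}_{s}=k\bigl(\ker(i^{r-1}\colon H(M_{s+1})\to H(M_{s+r}))\bigr).
\]
Filter $H(M)$ by $F_{s}=\ker(i^{s+1}\colon H(M)\to H(M_{s+1}))$.

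\begin{thm}\label{torss}
This spectral sequence has
$E^{2}_{s,\tau}\iso\MTor^{\pR}_{s,\tau}(\pN,\pM)$, converges strongly to
$H(M)$, and has the first map of \eqref{canon} as edge homomorphism.
\end{thm}

\begin{proof}
Proposition~\ref{free} and Lemma~\ref{res} identify $E^{2}$. Since $1-i$
is invertible on $\bigoplus H(M_{s})$, its cokernel
$\operatorname{colim}H(M_{s})$ vanishes. Hence the filtration, which
starts at $F_{-1}=0$, is exhaustive, and
$\bigcup_{r}\bdy^{r}_{s}=\im k=\ker j$. For $r>s$ we have
$\cyc^{r}_{s}=j^{-1}(i^{s}H(M))$. The maps $j$ and $i^{s}$ therefore give
\[
E^{\infty}_{s}\iso\im j\cap i^{s}H(M)=\ker i\cap i^{s}H(M)
\iso F_{s}/F_{s-1},
\]
which is strong convergence. The edge homomorphism is induced by
$j\colon P_{0}\to M$. It agrees with \eqref{canon} because \eqref{canon}
is natural and $\pN\rbx\pim P_{0}\to\pN\rbx\pM$ is onto.
\end{proof}

For Ext, choose a resolution $(L_{s},P_{s})$ of $L$ and apply
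$J=\pim F_{R}(-,M)$. The maps $x\mapsto xi$, $x\mapsto xj$, and
$x\mapsto\eps(x)xk$ form an exact couple with
$E_{1}^{s,\tau}=J^{s+\tau}(P_{s})$. Its pages are
$E_{r}^{s}=\cyc_{r}^{s}/\bdy_{r}^{s}$, where
\begin{equation}\label{pages}
\begin{split}
\cyc_{r}^{s}&=\{x\in J(P_{s})\mid xk=ui^{r-1}
  \text{ for some }u\in J(L_{s+r})\},\\
\bdy_{r}^{s}&=\{uj\mid u\in J(L_{s}),\ ui^{r-1}=0\}.
\end{split}
\end{equation}
With $x$ and $u$ as in the first line, $d_{r}[x]=\eps(x)[uj]$. Filter
$J(L)$ by $F^{s}=J(L_{s})i^{s}$. As for any exact couple, there is an
inclusion
\begin{equation}\label{detect}
F^{s}/F^{s+1}\longrightarrow E_{\infty}^{s},\qquad
[ui^{s}]\longmapsto[uj].
\end{equation}

\begin{thm}\label{extss}
This spectral sequence has
$E_{2}^{s,\tau}\iso\MExt_{\pR}^{s,\tau}(\pL,\pM)$, converges
conditionally to $J(L)$, and has the second map of \eqref{canon} as edge
homomorphism.
\end{thm}

\begin{proof}
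Again Proposition~\ref{free} and Lemma~\ref{res} identify $E_{2}$. Since
$1-i$ is invertible on $\prod J(L_{s})$, its kernel $\lim J(L_{s})$ and
its cokernel $\lim^{1}J(L_{s})$ vanish. This is the definition of
conditional convergence \cite[5.10]{Boardman}. The edge homomorphism is
$u\mapsto uj$. It agrees with \eqref{canon} because \eqref{canon} is
natural and $\rfun{\pL}{\pM}\to\rfun{\pim P_{0}}{\pM}$ is injective.
\end{proof}

\section{Uniqueness, Naturality, and the Module Structures}\label{secnat}

The remaining assertions rest on the following lemma. Its source tower
is not assumed to be a resolution.

\begin{lem}[Lifting]\label{lift}
Let $(L_{s},P_{s})$ be a free tower and $(K_{s},Q_{s})$ a resolution.
Every map $f_{0}\colon L_{0}\to K_{0}$ in $\cD$ extends to a map of
towers, that is, to maps $f_{s}\colon L_{s}\to K_{s}$ and
$\tilde f_{s}\colon P_{s}\to Q_{s}$ commuting with $i$, $j$, and $k$.
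\end{lem}

\begin{proof}
Given $f_{s}$, the map $if_{s}j\colon P_{s}\to K_{s+1}$ is zero on
$\pim$, hence zero by Proposition~\ref{free}. Thus $f_{s}j=j\tilde f_{s}$
for some $\tilde f_{s}$. Complete this square to a map of triangles to
obtain $f_{s+1}$.
\end{proof}

A map $f$ in the resolved variable thus extends to a map of exact
couples. Since $\pim\tilde f_{*}$ is a chain map over $\pim f$, the
induced map of second pages is the one given by the functoriality of
$\MTor$ or $\MExt$. This determines the map on all later pages, so these
maps are independent of the extension and respect composition. On
targets, we get the map induced by $f$, which therefore preserves the
filtrations. Taking $f$ to be an identity compares any two resolutions.
A map in the other variable gives a natural transformation of $H$ or
$J$, which commutes with the maps just constructed. We have shown the
following.

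\begin{thm}\label{natural}
From the second page on, the two spectral sequences and the filtrations
of their targets are independent of the resolution, up to canonical
isomorphism. They are functorial in both variables, for maps in the
derived categories.
\end{thm}

\begin{thm}\label{modules}
A weak bimodule structure on any of the variables makes the
corresponding spectral sequence one of $\pR$-modules, on the side stated
in the introduction.
\end{thm}

\begin{proof}
By Lemma~\ref{shift}, smashing with $S^{c}$ carries resolutions to
resolutions. Use these to form the spectral sequences of $M\sma S^{c}$
for Tor and of $L\sma S^{c}$ for Ext. The canonical maps of exact
functors
\begin{align*}
(N\sma_{R}-)\sma S^{c}&\to N\sma_{R}(-\sma S^{c}),&
S^{c}\sma(N\sma_{R}-)&\to(S^{c}\sma N)\sma_{R}-,\\
F_{R}(-,M)\sma S^{c}&\to F_{R}(-,M\sma S^{c}),&
F_{R}(-\sma S^{c},M)&\to F(S^{c},F_{R}(-,M))
\end{align*}
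give maps of exact couples. By Lemma~\ref{shift} again, we obtain maps of
spectral sequences
\begin{align*}
E^{r}(N,M)\bx\mB^{c}&\to E^{r}(N,M\sma S^{c}),&
\mB^{c}\bx E^{r}(N,M)&\to E^{r}(S^{c}\sma N,M),\\
E_{r}(L,M)\bx\mB^{c}&\to E_{r}(L,M\sma S^{c}),&
E_{r}(L\sma S^{c},M)&\to\fun{\mB^{c}}{E_{r}(L,M)},
\end{align*}
with Koszul signs understood. On second pages these are the analogous
canonical maps for algebraic $\MTor$ and $\MExt$. The algebraic maps do
not depend on which variable is resolved, since they are also defined on
the double complexes that resolve both.

Suppose that $M$ is a weak bimodule, and let $\lambda\in\pR(c)$. Apply
Theorem~\ref{natural} to the map
$M\sma S^{c}\xrightarrow{1\sma\lambda}M\sma R\to M$ in $\cD$ to form
\[
E^{r}(N,M)\bx\mB^{c}\longrightarrow E^{r}(N,M\sma S^{c})
\longrightarrow E^{r}(N,M).
\]
On $E^{2}$ and on the target, this map of spectral sequences is right
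multiplication by $\lambda$, by the definition of those actions. In the
other three cases, multiplication by $\lambda$ is likewise realized by
\begin{gather*}
\mB^{c}\bx E^{r}(N,M)\longrightarrow E^{r}(S^{c}\sma N,M)
  \longrightarrow E^{r}(N,M),\\
E_{r}(L,M)\bx\mB^{c}\longrightarrow E_{r}(L,M\sma S^{c})
  \longrightarrow E_{r}(L,M),
\end{gather*}
and the adjoint of
$E_{r}(L,M)\to E_{r}(L\sma S^{c},M)\to\fun{\mB^{c}}{E_{r}(L,M)}$.

As $\lambda$ is arbitrary, the higher cycles and boundaries are
submodules of the second page, and each later page inherits a module
structure as a subquotient. For the same reason, the differentials are
linear, the target is filtered by submodules, and the comparison of its
associated graded with the limiting page is linear.
\end{proof}

Theorems \ref{torss}, \ref{extss}, \ref{natural}, and~\ref{modules}
together prove the Hyper-Tor and Hyper-Ext theorems.

\section{The Yoneda Pairing}\label{secyon}

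In this section we obtain the Leibniz rule by applying Lemma~\ref{lift}
to one more tower. Let $(L_{s},P_{s})$ and $(K_{s},Q_{s})$ be resolutions
of $L$ and $K$.

We first recall the Yoneda product, using Proposition~\ref{free} to write
algebraic maps as maps of $R$-modules. Let $y\colon P_{\ell}\to K$ and
$x\colon Q_{m}\to M$ be cocycles of any degrees. A \emph{chain lift} of
$y$ is a family of maps $f_{s}\colon P_{\ell+s}\to Q_{s}$, of the same
degree as $y$, such that
\[
jf_{0}=y,\qquad df_{s+1}=\eps(y)f_{s}d.
\]
For any chain lift, $[x][y]=[xf_{m}]$. (In \cite{LM} the product is
defined as $[\hat xy]$, where $\hat x\colon\pK\to\underline{I}^{m}$
represents $[x]$ in an injective resolution of $\pM$. This is the same:
$x$ and $\hat xj$ are cohomologous in the total complex
$\rfun{\pim Q_{*}}{\underline{I}^{*}}$, hence so are their composites
with $f$.)

Fix $r\geq2$. For $y\colon P_{s}\to K$ and $y'\colon P_{s+r}\to K$, write
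$y\hits y'$ if
\begin{equation}\label{relation}
yk=vi^{r-1}\quad\text{and}\quad y'=vj
\qquad\text{for some }v\colon L_{s+r}\to K.
\end{equation}
By \eqref{pages}, this holds exactly when $y$ and $y'$ survive to $E_{r}$
and satisfy $d_{r}[y]=\eps(y)[y']$ there. Indeed, varying $v$ subject to
the first equation varies $vj$ by an arbitrary element of
$\bdy_{r}^{s+r}$. So $\hits$ is a relation on $E_{2}(L,K)$, independent
of the resolution. We use the same notation for other pairs of modules.
The main step is the following statement.

\begin{thm}\label{leibniz}
If $\xi\hits\xi'$ in $E_{2}(K,M)$ and $\eta\hits\eta'$ in $E_{2}(L,K)$,
then
\[
\xi\eta\hits\xi\eta'+\eps(\eta)\,\xi'\eta\qquad\text{in }E_{2}(L,M).
\]
\end{thm}

For the proof we take the resolution of $L$ to come from a cell
filtration. Start with a cofibrant model $Y_{0}$ of $\Sigma^{-1}L$, and
carry out the construction of Lemma~\ref{res} with actual mapping cones
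$Y_{s+1}=Y_{s}\cup CA_{s}$, where $A_{s}$ is cofibrant and is free in
$\cD$. (By right properness, any map to $Y_{s}$ in $\cD$ is represented
by an actual map from some cofibrant model of its source.) The union
$Y_{\infty}$ is equivalent to the cofiber of $1-i$, so it is trivial in
$\cD$. Put
\[
X_{s}=Y_{s}/Y_{0},\qquad X=Y_{\infty}/Y_{0},\qquad
L_{s}=X/X_{s},\qquad P_{s}=X_{s+1}/X_{s}=\Sigma A_{s}.
\]
The boundary maps $L_{s}=Y_{\infty}/Y_{s}\to\Sigma Y_{s}$ are
isomorphisms in $\cD$, compatible as $s$ varies. Hence the cofiber
sequences $P_{s}\to L_{s}\to L_{s+1}$ form a resolution of $L$.

Now set
\[
W_{s}=X_{s+r}/X_{s}.
\]
There are canonical maps of subquotients
\[
e\colon P_{s}\to W_{s},\qquad t\colon W_{s+1}\to P_{s+r},\qquad
b\colon W_{s}\to L_{s},\qquad i\colon W_{s}\to W_{s+1},
\]
and distinguished triangles
$W_{s}\xrightarrow{b}L_{s}\xrightarrow{i^{r}}L_{s+r}
\xrightarrow{a}\Sigma W_{s}$. They satisfy
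\begin{equation}\label{identities}
\begin{gathered}
be=j,\qquad jt=i^{r-1}b,\qquad et=i^{r-1},\qquad te=0,\\
ba=0,\qquad ta=k,\qquad ek=ai^{r-1}.
\end{gathered}
\end{equation}
The first line consists of equalities of canonical maps, with $te=0$
because $r\geq2$. In the second line, $ba=0$ comes from the triangle. The
other two identities express the naturality of boundary maps for the
inclusions of triples
\[
(X,X_{s+r+1},X_{s+1})\subset(X,X_{s+r+1},X_{s+r}),\qquad
(X,X_{s+1},X_{s})\subset(X,X_{s+r},X_{s}).
\]

\begin{lem}\label{window}
The $W_{s}$ form a free tower, with distinguished triangles
\[
P_{s}\vee\Sigma^{-1}P_{s+r}\xrightarrow{(e,\ aj)}W_{s}
\xrightarrow{\ i\ }W_{s+1}\xrightarrow{(kb,\ -t)}
\Sigma P_{s}\vee P_{s+r}.
\]
\end{lem}

\begin{proof}
Let $\phi\colon A_{s+r}\to W_{s}$ be induced by the attaching map. The
mapping cone of $(e,\phi)\colon P_{s}\vee A_{s+r}\to W_{s}$ is
$(X_{s+r+1}/X_{s})\cup CP_{s}$. Collapsing $CP_{s}$ is an equivalence
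from this cone to $W_{s+1}$ that restricts to $i$ on $W_{s}$. Under this
equivalence, the projection onto $\Sigma P_{s}$ is the boundary map of
the triple $(X_{s+r+1},X_{s+1},X_{s})$, which is $kb$. The projection
onto $\Sigma A_{s+r}=P_{s+r}$ is $t$. Finally, $aj$ is the boundary map
of the cofibration $W_{s}\to W_{s}\cup_{\phi}CA_{s+r}$, so
$aj=-\Sigma\phi$. Changing the sign of the second summand gives the
stated triangle.
\end{proof}

We also need two cases of the Mayer--Vietoris argument of Barratt and
Whitehead~\cite{BW}.

\begin{lem}\label{glue}
Let $J=\pim F_{R}(-,M')$ for any left $R$-module $M'$.
\begin{enumerate}
\item[(a)] If $y\in J(P_{s})$ and $v\in J(L_{s+r})$ satisfy
$yk=vi^{r-1}$, then some $z\in J(W_{s})$ has $ze=y$ and $za=v$.
\item[(b)] If $p\in J(L_{s+1})$ and $q\in J(P_{s+r})$ satisfy $pb=qt$,
then some $w\in J(L_{s+r})$ has $wi^{r-1}=p$ and $wj=q$.
\end{enumerate}
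\end{lem}

\begin{proof}
We use exactness and \eqref{identities}. For (a), $vi^{r}=yki=0$, so
$v=za$ for some $z$. Then $(y-ze)k=0$, so $y-ze=hj$ for some $h$. Replace
$z$ by $z+hb$. For (b), $qk=qta=pba=0$, so $q=wj$ for some $w$. Then
$(p-wi^{r-1})b=0$, so $p-wi^{r-1}=hi^{r}$ for some $h$. Replace $w$ by
$w+hi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{leibniz}]
If $\eta$ has total degree $c$, replace $L$ and its resolution by their
smash products with $S^{c}$. Then $\eta$ has degree $0$. Moving $S^{c}$
past the suspension multiplies composition with $k$ by the original
$\eps(\eta)$. Chain lifts and products are unchanged, and right-hand
sides of $\hits$ are multiplied by that sign. It therefore suffices to
treat $\eta$ of degree $0$, and we may use the resolution of $L$
constructed above.

Represent $\eta$ and $\eta'$ by $y\colon P_{\ell}\to K$ and $y'=vj$, with
$yk=vi^{r-1}$. Lemma~\ref{glue}(a) gives $z_{0}\colon W_{\ell}\to K$ with
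$z_{0}e=y$ and $z_{0}a=v$. By Lemmas \ref{window} and~\ref{lift}, it
extends to a map of towers. Written out, this consists of maps
\[
z_{s}\colon W_{\ell+s}\to K_{s},\qquad
f_{s}\colon P_{\ell+s}\to Q_{s},\qquad
g_{s}\colon P_{\ell+r+s}\to Q_{s},
\]
of degrees $0$, $0$, and $-1$, such that
\begin{equation}\label{towermap}
iz_{s}=z_{s+1}i,\quad jf_{s}=z_{s}e,\quad jg_{s}=z_{s}aj,\quad
kz_{s+1}=f_{s}kb-g_{s}t.
\end{equation}
In particular $jf_{0}=y$ and $jg_{0}=y'$. Composing the last equation
with $e$ and with $aj$, and using \eqref{identities}, we find
\[
df_{s+1}=kz_{s+1}e=f_{s}d,\qquad dg_{s+1}=kz_{s+1}aj=-g_{s}d.
\]
So $f$ and $g$ are chain lifts of $y$ and $y'$.

Represent $\xi$ and $\xi'$ by $x\colon Q_{m}\to M$ and $x'=uj$, with
$xk=ui^{r-1}$. By \eqref{towermap} and the identity $i^{r-1}=et$,
\[
xf_{m}kb-xg_{m}t=xkz_{m+1}=ui^{r-1}z_{m+1}=uz_{m+r}et=x'f_{m+r}t.
\]
Thus $(xf_{m}k)b=(xg_{m}+x'f_{m+r})t$, and Lemma~\ref{glue}(b) provides
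$w$ with
\[
xf_{m}k=wi^{r-1},\qquad xg_{m}+x'f_{m+r}=wj.
\]
By \eqref{relation}, this says that $\xi\eta\hits\xi\eta'+\xi'\eta$.
\end{proof}

\begin{proof}[Proof of the Yoneda Pairing theorem]
Suppose that the Yoneda product induces a pairing on $E_{r}$, as it does
for $r=2$. Theorem~\ref{leibniz} gives
\[
d_{r}(\xi\eta)=\eps(\xi)\eps(\eta)\bigl(\xi\eta'+\eps(\eta)\xi'\eta\bigr)
=(d_{r}\xi)\eta+\eps(\xi)\,\xi\,d_{r}\eta
\]
in $E_{r}$. The pairing therefore passes to $E_{r+1}$, and so to every
page and to $E_{\infty}$.

Next take $ui^{m}\colon K\to M$ in $F^{m}$ and $vi^{\ell}\colon L\to K$
in $F^{\ell}$. As before, we may assume that $v\colon L_{\ell}\to K$ has
degree $0$. Extend it by Lemma~\ref{lift} to maps
$v_{s}\colon L_{\ell+s}\to K_{s}$ and
$\tilde v_{s}\colon P_{\ell+s}\to Q_{s}$. The composite
$ui^{m}vi^{\ell}=uv_{m}i^{m+\ell}$ lies in $F^{m+\ell}$, and
\eqref{detect} sends it to the class of $uv_{m}j=(uj)\tilde v_{m}$. Since
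$\tilde v$ is a chain lift of $vj$, this class is $[uj][vj]$, as
required.

If $R$ is commutative, composition of $\pR$-linear maps is
$\pR$-bilinear, and hence so is the Yoneda product. Both the actions and
the pairings on later pages are induced from $E_{2}$, so the pairings
remain bilinear.
\end{proof}

\appendix

\section{Smash Products of Spheres}

This appendix supplies the coherence used in Section~\ref{secfree}. Lewis
and Mandell prove it by showing that an obstruction in group cohomology
vanishes, and Dugger~\cite{Dugger} derives it from a general coherence
theorem. We adapt the folklore argument that a self-equivalence of a
category generates an action of $\Z$. The body of the paper applies to
any choice of spheres with the stated properties.

\begin{prop}\label{spheres}
There are spheres $S^{\alpha}$, for $\alpha\in\Gamma$, with associative
and unital isomorphisms $S^{\alpha}\sma S^{\beta}\iso S^{\alpha+\beta}$
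under which the twist
$S^{\alpha}\sma S^{\beta}\to S^{\beta}\sma S^{\alpha}$ is multiplication
by $\sigma(\alpha,\beta)$. Consequently $c\mapsto S^{c}$ is a strong
symmetric monoidal functor $\cC\to\cS$.
\end{prop}

\begin{proof}
Let $T$ be an invertible object of $\cS$. By a \emph{$T$-sequence} we
mean objects $Z_{n}$, for $n\in\Z$, with isomorphisms
$Z_{n}\sma T\to Z_{n+1}$. Since $-\sma T$ is fully faithful, every map
$Z_{0}\to Z'_{0}$ extends uniquely to a map of $T$-sequences, by
induction in both directions. Choose a $T$-sequence $T^{\bullet}$ with
$T^{0}=S$, and let
\[
\mu_{m,\bullet}\colon T^{m}\sma T^{\bullet}\longrightarrow T^{m+\bullet}
\]
be the isomorphism of $T$-sequences that extends the right unit
isomorphism. The two resulting maps
$T^{l}\sma T^{m}\sma T^{\bullet}\to T^{l+m+\bullet}$ are maps of
$T$-sequences that agree at $0$, so they are equal. In the same way,
$\mu_{0,\bullet}$ is the left unit isomorphism. Thus $\mu$ is associative
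and unital.

The group $\Gamma$ has a basis $\rho_{1},\dots,\rho_{q}$ of irreducible
representations. For $\alpha=\sum n_{p}\rho_{p}$, put
$S^{\alpha}=(S^{\rho_{1}})^{n_{1}}\sma\cdots\sma(S^{\rho_{q}})^{n_{q}}$.
Define $S^{\alpha}\sma S^{\beta}\to S^{\alpha+\beta}$ by shuffling
corresponding factors together, keeping each factor of $S^{\alpha}$ to
the left of its partner, and then applying $\mu$. These maps are
associative and unital by Mac Lane's coherence theorem and the
corresponding properties of $\mu$.

The twist now gives an automorphism of the invertible object
$S^{\alpha+\beta}$, that is, a unit of $[S,S]$. By the hexagon axiom and
associativity, this unit is bimultiplicative in $\alpha$ and $\beta$. It
is $1$ on distinct basis elements, by construction. On $(\rho,\rho)$ it
is the class of the map induced by $(v,w)\mapsto(w,v)$ on
$\rho\oplus\rho$, which a rotation deforms equivariantly to
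$(v,w)\mapsto(-v,w)$. The unit is therefore $\sigma(\alpha,\beta)$. The
last assertion follows on combining these isomorphisms with
$U_{+}\sma V_{+}\iso(U\times V)_{+}$.
\end{proof}

\end{document}
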